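\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathscr N}
\newcommand{\kbar}{\bar k}
\newcommand{\LnS}{\widetilde{L(n,\calS)}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{theorem}{Theorem}[section]
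\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Explicit descent in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11G30, 11Y16, 11Y40, 68Q12}
\keywords{Descent, Selmer group, polynomial time, quantum algorithm}

\begin{abstract}
Bruin, Poonen, and Stoll showed how to obtain a Selmer group from the class group and units of an \'etale algebra, under a hypothesis on rational $0$-cycles and with no bound on the running time. Over number fields, we carry out this passage in randomized polynomial time, and we dispense with the hypothesis. It follows that the $n$-Selmer group of any $g$-dimensional abelian variety, or of the Jacobian of any genus-$g$ curve, can be computed by a quantum algorithm in time polynomial in $n^g$ and the length of the input. The field, the dimension, and $n$ may all vary, and no Riemann hypothesis is assumed.
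\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $J$ be an abelian variety of dimension~$g\ge1$ over a number field~$k$, and let $\phi\colon A\to J$ be an isogeny whose kernel is killed by $n\ge2$. Descent bounds the rank of $J(k)$ by means of finite groups such as
\[
 \Sel^\phi(J)=\{\xi\in H^1(k,A[\phi]):\xi_v\in\im\gamma_v\text{ for all places }v\},
\]
where $\gamma_v\colon J(k_v)\to H^1(k_v,A[\phi])$ is the connecting homomorphism. This article is about the cost of computing them.

The framework of Bruin, Poonen, and Stoll~\cite{BPS} starts from a \emph{descent setup} on a variety $X$ with Albanese variety~$J$. This supplies an \'etale $k$-algebra $L$, and $H^1(k,A[\phi])$ is approximated by $L^\times/L^{\times n}$ (the true case) or by $L^\times/L^{\times n}k^\times$ (the fake case). The classes unramified outside a finite set $\calS$ form a finite group $\LnS$, which is obtained from class groups and units. For a plane quartic, $L$ is the degree-$28$ algebra of the bitangents. Theorem~10.14 of~\cite{BPS} compares $\Sel^\phi(J)$ with a subgroup of $\LnS$, and Theorem~A.16 recovers $\Sel^\phi(J)$ exactly.

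Both theorems rest on \cite[Hypothesis~10.1]{BPS}, which asks that $J(k)/\phi A(k)$ and its local analogues be generated by rational $0$-cycles on~$X$. Also, the general method given there for finding $\im\gamma_v$ needs $X$ to be a curve with a divisor of degree~$1$ over~$k_v$ \cite[Hypothesis~11.1]{BPS}. It runs through the residue disks of $X$ over all extensions of $k_v$ of degree at most~$g$, so its cost is exponential in the number of digits of the residue characteristic. A faster search through random points is offered, without a guarantee of success.

Creutz~\cite{Creutz} removed Hypothesis~10.1 from the upper bounds given by $2$-descent on non-hyperelliptic curves, and Misme~\cite{Misme} has implemented such bounds in genus up to~$5$. Exact descriptions of Selmer groups appear in \cite{CFOSS1,CFOSS3} for elliptic curves, in~\cite{SvL} for cyclic covers of~$\PP^1$, and in~\cite{PBruin} for finite group schemes. As for running times, Siksek and Smart~\cite{SS} gave a conditional subexponential estimate for $2$-descent on elliptic curves over~$\Q$. The closest general result that we know is due to Etienne~\cite{Etienne}, who computes Selmer groups of finite Galois modules in polynomial time relative to oracles for class groups, $\calS$-units, and fixed fields in arbitrary number fields. There the Galois group and the local conditions are part of the input.

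\subsection{Goal of this article}

We show that finding $\calS$ and $\LnS$ is the only part of descent that may take more than polynomial time.

In the following theorems, $J$ is given either by projective equations (Definition~\ref{D:model}) or as the Jacobian of a given curve of genus $g\ge2$ (Section~\ref{S:jac}). To compute a Selmer group means to write it as a product of cyclic groups, with an explicit cocycle for each generator. A \defi{Las Vegas algorithm} is a classical randomized algorithm whose output is always correct. All running time exponents are absolute.

\begin{theorem}\label{T:main}
There is a Las Vegas algorithm that, given $J$, $n$, $\phi$, the primes ramified in~$k$, the algebra $L$ of an unobstructed descent setup for~$\phi$, an admissible set of places~$\calS$, and generators of $\LnS$, computes $\Sel^\phi(J)$ in expected time polynomial in $n^g$ and the length of the input.
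\end{theorem}

The terms are defined in Section~\ref{S:setups}. Every true setup is unobstructed, as is the setup of odd theta characteristics on every curve, and every setup satisfying \cite[Hypothesis~10.1]{BPS}. For any other setup the theorem applies with $L\otimes_kL$ in place of~$L$. It follows that a quantum computer needs no input beyond $J$, $n$, and~$\phi$.

\begin{theorem}\label{T:quantum}
There is a quantum algorithm that, given $J$, $n$, and $\phi$, computes $\Sel^\phi(J)$ with probability at least $2/3$, in time polynomial in $n^g$ and the length of the input.
\end{theorem}

Projective equations as in Definition~\ref{D:model} involve at least $4^g$ variables. So for such input and fixed~$n$, the time is polynomial in the length of the input alone. The local part of both theorems is as follows.

\begin{theorem}\label{T:local}
There is a Las Vegas algorithm that, given $J$, $n$, $\phi$, and a place $v$ of~$k$, computes generators of $\im\gamma_v$ in expected time polynomial in $n^g$ and the length of the input.
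\end{theorem}

Here the residue characteristic is written in binary. It may divide~$n$, and the reduction of $J$ is arbitrary.

The proofs have the following ingredients.
\begin{itemize}
\item We evaluate the descent map on $J$ itself, and invert multiplication by~$n$, using formulas that lose only polynomially many digits at any place. No $0$-cycles are needed.
\item We generate $J(k_v)/nJ(k_v)$ by starting from a small open subgroup and dividing points repeatedly. This resembles the usual saturation of a Mordell--Weil lattice; halving by means of a descent map appears for hyperelliptic Jacobians in~\cite{Stoll}. There is no search for points and no regular model.
\item We pass from $\LnS$ to cohomology classes without computing a Galois group or any further class group.
\item We obtain auxiliary primes without the Generalized Riemann Hypothesis. The method here is not ours: it is the determinant argument by which OpenAI~\cite{OpenAI} excluded Landau--Siegel zeros. We give a full proof of the version that we need.
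\end{itemize}

\begin{remark}
A classical version of Theorem~\ref{T:quantum} would require progress on class groups. For the elliptic curve $J\colon y^2=x^3-x$, the classes in $\Sel^2(J)$ that are trivial above $2$ and $\infty$ form the group $\Hom(\Cl(\calO_k[1/2]),J[2])$. So such an algorithm would find the $2$-rank of $\Cl(\calO_k[1/2])$ in polynomial time for every~$k$.
\end{remark}

\begin{remark}
Unlike \cite{BPS}, we treat only number fields. Our exponents are large, and the algorithms have not been implemented. The dependence on $g$ is polynomial in the number of odd theta characteristics when $n=2$. For hyperelliptic curves one could hope for a bound polynomial in $g$ itself, and we do not prove one.
\end{remark}

\subsection{Road map}

Section~\ref{S:notation} fixes conventions. Section~\ref{S:primes} produces auxiliary primes, and Section~\ref{S:powers} uses them to compute modulo $n$th powers in number fields. Section~\ref{S:formulas} gives the formulas for descent and division. Section~\ref{S:local} proves Theorem~\ref{T:local}, and Section~\ref{S:global} proves Theorems \ref{T:main} and~\ref{T:quantum}, for $J$ given by projective equations. Section~\ref{S:jac} constructs such equations for a Jacobian and specializes to genus~$3$.

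\section{Notation}\label{S:notation}

Number fields are given by defining polynomials. The \defi{size} of an object is the length of its encoding. In a given number field, the size of an element and its logarithmic Weil height $h$ are each bounded by a polynomial in the other and in the size of the field. The word \defi{polynomial} means bounded by a fixed polynomial in the size of the input and in~$n$, or in $n^g$ when $J$ is present. To \defi{compute} something means to do so by a Las Vegas algorithm in polynomial expected time.

The following can be computed by standard methods \cite{Lenstra,Cohen}.
\begin{enumerate}[\upshape (i)]
\item Solutions of linear systems over $\Z$ and over number fields, and factorizations of polynomials over number fields. Hence also the field factors of an \'etale algebra~$F$, embeddings between fields, $n$th roots, and the group $\mu_n(F)$.
\item\label{I:localtools} The primes of $F$ above a given prime~$p$ and their valuations. In each completion, the multiplicative group modulo $n$th powers, and $n$th roots to a given number of digits.
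\item The ring $\calO_F$, given a list of primes containing those ramified in~$F$ \cite[\S1]{BuL}, and arithmetic with its ideals.
\end{enumerate}

For $a=(a_1,\dots,a_m)$ and $e\in\Z^m$, write $a^e=\prod a_i^{e_i}$. For an \'etale $k$-algebra $F$ and a finite set $\calS$ of places of~$k$, let $F(n,\calS)\subseteq F^\times/F^{\times n}$ consist of the classes whose valuations at primes not above $\calS$ are divisible by~$n$. Absolute values extend the usual ones on~$\Q$, and $\|\cdot\|$ is the maximum norm.

\section{Primes that do not split}\label{S:primes}

This section follows the argument of~\cite{OpenAI}, including its interpolation lemma; see \cite{Banks1} for an exposition and \cite{Banks2} for other base fields. We need to apply it to an arbitrary extension, keeping track of the degree.

\subsection{Interpolation}

\begin{lemma}\label{L:interp}
Let $m\ge2$ and $r=m-1$. Let $\pi\colon\C^m\to\C^r$ be a linear surjection whose kernel lies in no hyperplane defined over~$\Q$. Let $E=\{0,\dots,N-1\}^m$, and let $t_1,\dots,t_r$ be positive integers with $\prod t_j\ge(mN)^m$. Then every function $E\to\C$ has the form $G\circ\pi$ for a polynomial $G$ of degree at most $t_j+mN$ in the $j$th variable, for each~$j$.
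\end{lemma}

\begin{proof}
Otherwise there is a nonzero function $c$ on $E$ with $\sum_u c(u)G(\pi u)=0$ for all such~$G$. Let $\Sigma$ be its support, and let $\Pi$ be the convex hull of~$\Sigma$. The dilate $m\Pi$ has at most $(mN)^m$ lattice points. So there is a nonzero polynomial $G_1$, of degree at most $t_j$ in the $j$th variable, such that $G_1\circ\pi$ vanishes at all of them.

Among the $z\in\Z^m$ with $G_1(\pi z)\ne0$, choose one at least Euclidean distance from $m\Pi$. Let $y$ be the point of $m\Pi$ nearest to~$z$, and let $\eta=z-y\neq0$. Then $y\in m\Pi'$, where $\Pi'$ is the face of $\Pi$ on which $\langle\eta,\cdot\rangle$ is largest. By Carath\'eodory's theorem, $y/m$ is a convex combination of at most $m$ points of $\Sigma\cap\Pi'$. One of them, say $u_0$, has coefficient at least $1/m$, so $y-u_0\in(m-1)\Pi$.

Let $u\in\Sigma-\Pi'$. The point $y-u_0+u$ lies in $m\Pi$ and does not maximize $\langle\eta,\cdot\rangle$ there, so it is not the point of $m\Pi$ nearest to $z-u_0+u$. Thus $z-u_0+u$ is closer to $m\Pi$ than $z$ is, and $G_1(\pi(z-u_0+u))=0$.

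The set $\Sigma\cap\Pi'$ lies in a rational affine hyperplane. On that hyperplane $\pi$ is injective, so the coordinates of $u$ are affine functions of $\pi u$. Lagrange interpolation gives $G_2$ of degree at most $mN$ such that $G_2\circ\pi$ is $1$ at $u_0$ and $0$ on the rest of $\Sigma\cap\Pi'$. For $G(x)=G_2(x)G_1(x+\pi(z-u_0))$ we get $\sum_u c(u)G(\pi u)=c(u_0)G_1(\pi z)\ne0$, a contradiction.
\end{proof}

\subsection{The determinant}

\begin{proposition}\label{P:primes}
There is an absolute constant $c\in\Z_{>0}$ with the following property. Let $F\subsetneq F'$ be number fields, let $m=[F':\Q]$, and let $D$ be a positive multiple of $\disc F'$. Let $\calP$ be the set of primes $p\nmid D$ lying under a degree-$1$ prime of $F$ that does not split completely in~$F'$. Then, with $T=(m^mD)^{cm}$,
\[
 \sum_{p\in\calP,\ p\le T}\frac1p\ge\frac1{2m}.
\]
\end{proposition}

\begin{proof}
By Minkowski's second theorem, $F'$ has a $\Q$-basis $\omega_1,\dots,\omega_m$ of algebraic integers whose conjugates have absolute value at most~$D$. Let $\sigma_1,\dots,\sigma_m$ be the embeddings of $F'$ in its Galois closure $\widetilde F\subset\C$, numbered so that $\sigma_1$ and $\sigma_m$ agree on~$F$. Let $r=m-1$ and $\pi(u)=(\sum_iu_i\sigma_j\omega_i)_{j\le r}$. The kernel of $\pi$ is spanned by the image under $\sigma_m$ of the trace-dual basis. This vector has $\Q$-linearly independent entries, so Lemma~\ref{L:interp} applies. Put
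\[
 t=(m^mD)^c,\qquad b=2m^3,\qquad H=(2b)^{2m},\qquad N=(2b)^2t^r.
\]
Then $T=t^m$ and $HT^r=N^m$, and $N\le T$ if $c\ge5$.

Give the monomial $x^a=x_1^{a_1}\cdots x_r^{a_r}$ the weight $a_1+H(a_2+\dots+a_r)$, and attach to it the row of its values on $\pi(E)$. Lemma~\ref{L:interp}, with $t_1=m^2HT$ and $t_j=m^2T$ for $j>1$, shows that the rows of weight at most $bHT$ span $\C^E$. List the rows in order of weight, and keep those that are not in the span of earlier ones. We obtain a square matrix of size $N^m$, whose determinant $\delta$ is a nonzero integer of~$\widetilde F$.

Let $s_1$ and $s_2$ be the sums of $a_1$ and of $a_2+\dots+a_r$ over the rows kept. Each such row has $a_2+\dots+a_r\le bT$. So the number of them with $a_1<(2b)^mT$ is at most $(2b)^mT(2bT)^{r-1}\le N^m/2$. Hence
\begin{equation}\label{E:s1}
 s_1\ge2b^2TN^m,\qquad s_2\le bTN^m\le\frac{s_1}{8m}.
\end{equation}
Expanding the determinant shows that every conjugate $\delta'$ of $\delta$ satisfies
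\begin{equation}\label{E:upper}
 \log|\delta'|\le N^m\log N^m+(s_1+s_2)\log(mND).
\end{equation}

Let $\calP'$ be the set of primes $p\notin\calP$ with $p\nmid D$ and $H<p\le T$. Let $\mathfrak P$ be a prime of $\widetilde F$ above $p\in\calP'$, and write $\Frob_{\mathfrak P}\circ\sigma_1=\sigma_j$. If $j=m$, then $\Frob_{\mathfrak P}$ is trivial on $\sigma_1F$ but not on $\sigma_1F'$, which would mean $p\in\calP$. So $j\le r$, and $x_1^p-x_j$ takes values in $\mathfrak P$ on $\pi(E)$. In each monomial kept, replace the factor $(x_1^p)^{\lfloor a_1/p\rfloor}$ by $(x_1^p-x_j)^{\lfloor a_1/p\rfloor}$. Since $p>H$, this adds only monomials of smaller weight, so it does not change~$\delta$. Thus $\delta$ has valuation at least $\sum\lfloor a_1/p\rfloor\ge s_1/p-N^m$ at~$\mathfrak P$.

This holds for every $\mathfrak P$ above the unramified prime~$p$. Take the norm of~$\delta$, divide by~$s_1$, and use \eqref{E:s1}, \eqref{E:upper}, and $\sum_{p\le T}\log p\le2T$. We get
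\[
 \sum_{p\in\calP'}\frac{\log p}p\le2+\Bigl(1+\frac1{8m}\Bigr)\log(mND)
 \le\log T-\frac78\log t+O(\log(mD)).
\]
By Mertens' theorem, the sum of $(\log p)/p$ over all $p\le T$ is $\log T+O(1)$, and the primes with $p\le H$ or $p\mid D$ contribute $O(\log(m^mD))$. So for large $c$ the primes $p\le T$ in $\calP$ contribute at least $\frac12\log t$. Divide by $\log T=m\log t$.
\end{proof}

\begin{corollary}\label{C:sample}
Given a number field $F$ and positive integers $D_0$ and $B$, with $B$ in unary, we can compute a random finite set $\calT$ of degree-$1$ primes of $F$ not dividing $D_0$, with the following property. For each $F'\supsetneq F$ such that $[F':\Q]$ and $\log|\disc F'|$ are at most~$B$, the probability that all primes in $\calT$ split completely in $F'$ is at most $e^{-B}$.
\end{corollary}

\begin{proof}
Choose a polynomial $B'$ such that $2^{B'}$ exceeds the bound $T$ for $D=D_0|\disc F'|$, for all such~$F'$. Draw $j$ uniformly from $\{0,\dots,B'-1\}$, and then an integer uniformly from $[2^j,2^{j+1})$. A prime $p\le T$ is drawn with probability at least $1/(pB')$, so the draw lies in $\calP$ with probability at least $1/(2BB')$. Make $2B^2B'$ draws, keep the primes not dividing~$D_0$, and let $\calT$ consist of all degree-$1$ primes above them.
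\end{proof}

\section{Computing modulo $n$th powers}\label{S:powers}

\subsection{Relations}

\begin{lemma}\label{L:relations}
Given an \'etale $\Q$-algebra $F$ and $a_1,\dots,a_m\in F^\times$, we can compute generators of
\[
 G=\{(e,c)\in\Z^m\times F^\times:a^e=c^n\}.
\]
If $F'$ is another \'etale algebra and $\delta\colon G\to\mu_n(F')$ is a homomorphism whose values we can compute, then we can compute generators of $\ker\delta$.
\end{lemma}

\begin{proof}
For $d\mid n$, let $\Lambda_d=\{e:a^e\in F^{\times d}\}$. It has a basis with entries in $[0,d]$. Lifts of a basis of $\Lambda_n$, together with $\{0\}\times\mu_n(F)$, generate~$G$, and $\ker\delta$ is then found by linear algebra modulo~$n$. So it suffices to compute $\Lambda_n$, and we may assume that $F$ is a field.

First let $n=\ell$ be prime. Adjoining $\mu_\ell$ to $F$ does not change $\Lambda_\ell$. We shrink a lattice $\Lambda\supseteq\Lambda_\ell$, starting with $\Z^m$. If $a^e$ is an $\ell$th power for every $e$ in the Hermite basis of~$\Lambda$, stop. Otherwise some $F(\sqrt[\ell]{a^e})$ is a proper extension, of polynomial degree and logarithmic discriminant. Corollary~\ref{C:sample} gives primes at which $\ell$ and the $a_i$ are units, and with probability at least $1/2$ the element $a^e$ is not an $\ell$th power modulo one of them. Intersect $\Lambda$ with the kernels of the $\ell$th power residue symbols at these primes, and repeat. The lattice can shrink at most $m$ times.

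To pass from $\Lambda_d$ to $\Lambda_{d\ell}$, take the Hermite basis $e_1,\dots,e_m$ of $\Lambda_d$, elements $b_j$ with $b_j^d=a^{e_j}$, and a generator $\zeta$ of $\mu_d(F)$. Then $\sum c_je_j\in\Lambda_{d\ell}$ if and only if $\zeta^i\prod b_j^{c_j}$ is an $\ell$th power for some~$i$, so the prime case applies. Sizes stay polynomial because $h(b_j)\le\sum h(a_i)$.
\end{proof}

\subsection{Passing to a subfield}

\begin{lemma}\label{L:subfield}
Given number fields $F\subseteq F'$ and generators $b_1,\dots,b_m$ of a subgroup of $F'^\times/F'^{\times n}$, we can compute generators of its inverse image in $F^\times/F^{\times n}$.
\end{lemma}

\begin{proof}
The Amitsur complex
\[
 1\to F^\times\to F'^\times\xrightarrow{d}(F'\otimes_FF')^\times\xrightarrow{d}(F'\otimes_FF'\otimes_FF')^\times,
\]
in which $d\lambda=\lambda^{-1}\otimes\lambda$, is exact by Hilbert's theorem~90. Apply Lemma~\ref{L:relations} with $a_i=db_i$ and $\delta(e,c)=dc$. For each generator $(e,c)$ of $\ker\delta$, find a nonzero solution of the linear equation $1\otimes\lambda=c(\lambda\otimes1)$. Then $b^e/\lambda^n\in F^\times$. Since $\lambda$ is unique up to $F^\times$, this defines a homomorphism from $\ker\delta$ to the inverse image. It is surjective, because if $b^e/\lambda^n\in F^\times$ then $(e,d\lambda)\in\ker\delta$.
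\end{proof}

\subsection{Small generators}

We will apply Lemma~\ref{L:subfield} repeatedly, so we must keep sizes from growing.

\begin{lemma}\label{L:small}
Given a finite extension $F/k$, a list of primes containing those ramified in $F/\Q$, and generators of a subgroup of $F(n,\calS)$, we can compute generators of the same subgroup whose total size is polynomial in $n$ and the sizes of $F$ and $\calS$ alone.
\end{lemma}

\begin{proof}
Use Lemma~\ref{L:relations} to discard redundant generators. At most $\log_2\#F(n,\calS)$ remain, and this is polynomial by the unit theorem and Minkowski's bound for the class number. Let $a$ be one of them; we may assume $a\in\calO_F$. Write $(a)=\mathfrak a^n\mathfrak s$, where $\mathfrak s$ is supported above $\calS$ and has exponents in $[0,n)$.

We can find $\mathfrak a$ without factoring. Valuations deal with the primes above $\calS$ and above the listed primes. What remains is to find $\mathfrak c$ from $\mathfrak b=\mathfrak c^n\ne(1)$, where only primes unramified over $\Q$ occur. The least positive integer in $\mathfrak b$ is $q^n$, where $v_p(q)=\max_{\mathfrak p\mid p}v_{\mathfrak p}(\mathfrak c)$. The ideal $\mathfrak b\,(\mathfrak b+(q^{n-1}))^{-1}$ has valuation $\max(0,nv_{\mathfrak p}(\mathfrak c)-(n-1)v_p(q))$ at~$\mathfrak p$, so it is a nontrivial divisor of~$\mathfrak c$. Divide $\mathfrak b$ by its $n$th power and repeat.

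Let $d=[F:\Q]$. For the quadratic form $\sum_{\sigma\colon F\to\C}|\sigma c|^2|\sigma a|^{2/n}$, the lattice $\mathfrak a^{-1}$ has covolume $\nu=|\disc F|^{1/2}(N\mathfrak s)^{1/n}$. The LLL algorithm, applied to a rational approximation of this form, gives a nonzero $c\in\mathfrak a^{-1}$ of length at most $2^d\nu^{1/d}$. Then $c^na$ is integral and its conjugates are bounded by $2^{dn}\nu^{n/d}$. Replace $a$ by $c^na$.
\end{proof}

\section{Formulas for descent and division}\label{S:formulas}

\subsection{Models}

A \defi{coordinate vector} of a point of projective space is a nonzero vector representing it.

\begin{definition}\label{D:model}
Let $\LL$ be a symmetric line bundle on $J$ that over $\kbar$ is an $e$th power of an ample bundle for some $e\ge4$. Embed $J$ in $\PP^{N-1}$ by a basis of $H^0(\LL)$. A \defi{model} of $J$ consists of a basis for the quadrics containing~$J$, a coordinate vector of the origin~$O$, and an $N\times N$ matrix $\Xi$ of forms of bidegree $(2,2)$ with the following property: for any coordinate vectors $x,x'$ of $P,P'\in J(\kbar)$, the matrix $\Xi(x,x')$ is the tensor product of coordinate vectors of $P+P'$ and $P-P'$.
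\end{definition}

Every $J$ has a model over~$k$. Indeed, take $\LL=(\NN\otimes[-1]^*\NN)^2$ with $\NN$ ample; the isogeny $(P,P')\mapsto(P+P',P-P')$ pulls $\LL\boxtimes\LL$ back to $\LL^2\boxtimes\LL^2$, which gives~$\Xi$. The isogeny $\phi$ is the map $J/\Psi\to J$ induced by $[n]$, for a subgroup scheme $\Psi\subseteq J[n]$. We specify it by the coordinates of the closed points of~$\Psi$.

Let $V_m=H^0(\LL^m)$, of dimension $m^gN$. We use two theorems of Mumford, Koizumi, and Kempf \cite[\S\S7.3--7.4]{BiL}. First, the multiplication map
\begin{equation}\label{E:mult}
 H^0(\LL^a\otimes\chi)\otimes H^0(\LL^b\otimes\chi')\to H^0(\LL^{a+b}\otimes\chi\otimes\chi')
\end{equation}
is surjective for $a,b\ge1$ and $\chi,\chi'\in\Pic^0J_{\kbar}$. In particular, $\bigoplus V_m$ is the homogeneous coordinate ring of~$J$. Second, the homogeneous ideal of $J$ is generated by quadrics.

If $\psi$ is an isogeny with target~$J$, then over $\kbar$ the eigenspaces of $\ker\psi$ on $H^0(\psi^*\LL^a)$ are the spaces $H^0(\LL^a\otimes\chi)$ for $\chi\in\ker\widehat\psi$. So \eqref{E:mult} implies that
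\begin{equation}\label{E:eigen}
 Y\cdot H^0(\psi^*\LL)=H^0(\psi^*\LL^2)\quad\text{for every eigenspace }Y\subseteq H^0(\psi^*\LL).
\end{equation}
The same holds for $(J\times J,\LL\boxtimes\LL)$.

For quantities depending on a place $v$ and on points of $J(\kbar_v)$, write $a\ll b$ if we can compute a positive integer $D$, independent of $v$ and of the points, such that $a\le b/|D|_v$ for finite $v$ and $a\le Db$ for infinite~$v$. In particular $\log D$ is polynomial. Write $a\asymp b$ if $a\ll b\ll a$. Any form $G$ that we have computed satisfies $|G(x)|\ll\|x\|^{\deg G}$, and so do its conjugates.

\begin{lemma}\label{L:Xi}
We have $\|\Xi(x,x')\|\asymp\|x\|^2\|x'\|^2$. The heights of the torsion points of $J(\kbar)$ have a polynomial bound.
\end{lemma}

\begin{proof}
By \eqref{E:eigen} for $J\times J$, each $x_i^4x_j'^4$ is, on $J\times J$, a combination of the entries of $\Xi$ with coefficients of bidegree $(2,2)$. Linear algebra computes these coefficients, which proves the first statement. Taking $x'=x$ and summing over all places gives $h(2P)+h(O)\ge4h(P)-2\log D$. Apply this to a point of largest height in a finite subgroup.
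\end{proof}

\begin{lemma}\label{L:ring}
We can compute bases of the $V_m$ for $m\le3n^2$, the multiplication maps between them, and a tuple $\Phi\in V_{n^2}^N$ without common zeros that represents~$[n]$.
\end{lemma}

\begin{proof}
The input gives $V_1$ and~$V_2$. Since the ideal is generated by quadrics, for $m\ge2$ the space $V_{m+1}$ is the cokernel of the Koszul map $\bigwedge^2V_1\otimes V_{m-1}\to V_1\otimes V_m$. So we can find the $V_m$ inductively, choosing bases of monomials. To bound the sizes, let $r=\dim V_m$. Torsion points are Zariski dense, so there are $r$ of them at which evaluation gives an isomorphism $V_m\otimes\kbar\to\kbar^r$. By Cramer's rule, the coefficients of any monomial in our basis have height at most $rmh_0+\log r!$, where $h_0$ is the bound of Lemma~\ref{L:Xi}. They lie in~$k$, so they have polynomial size.

Let $\Phi_m\in V_{m^2}^N$ represent $[m]$ without common zeros. With suitable scaling, $\Phi_{m+1}\otimes\Phi_{m-1}=\Xi(\Phi_m,\Phi_1)$, a linear system that determines $\Phi_{m+1}$. After each step, scale so that one coefficient is~$1$. The line spanned by $\Phi_m$ is cut out by the linear conditions that its value at each torsion point $P$ be proportional to a coordinate vector of $mP$. These conditions have polynomial height, so Cramer's rule bounds the size again.
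\end{proof}

\subsection{The algebra of $\widehat J[n]$}

Let $W=V_{n^2}$. If $x$ is a coordinate vector of $Q$ and $y=\Phi(x)$, then the pair $(Q,y)$ determines $x$ up to an $n^2$th root of unity. So we may write $w(Q,y)=w(x)$ for $w\in V_{jn^2}$. Translating $Q$ while fixing $y$ gives the natural action of $J[n]$ on $V_{jn^2}=H^0([n]^*\LL^j)$, whose invariants are $V_j\circ\Phi$. Identify $\widehat J[n]$ with $\Hom(J[n],\mu_n)$, written additively. Then $W\otimes\kbar=\bigoplus_{\chi\in\widehat J[n]}W_\chi$, where the component $w_\chi$ of $w$ satisfies
\begin{equation}\label{E:chi}
 w_\chi(Q+T,y)=\chi(T)\,w_\chi(Q,y)\qquad\text{for }T\in J[n].
\end{equation}

\begin{lemma}\label{L:algebra}
We can compute the coordinate algebra $R_n$ of $\widehat J[n]$, its group law, and the map $W\to W\otimes R_n$ sending $w$ to $(w_\chi)_\chi$. We can also compute the subgroup $\widehat J[\widehat\phi]$.
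\end{lemma}

\begin{proof}
View $R_n$ as the algebra of $\theta\in\End W$ acting by a scalar on each~$W_\chi$. We claim that these are exactly the $\theta$ such that $\theta\otimes1$ preserves the kernel of the product map $W\otimes(V_2\circ\Phi)\to V_{3n^2}$. Elements of $R_n$ do so because the kernel is $J[n]$-stable. Conversely, let $w,w'\in W_\chi$ and $0\ne z\in W_{-\chi}$. Then $w\otimes w'z-w'\otimes wz$ is in the kernel, so $\theta(w)w'=\theta(w')w$. Thus the rational function $\theta(w)/w$ is the same for all nonzero $w\in W_\chi$. Since $W_\chi$ has no base points, it is constant. This proves the claim, so linear algebra finds~$R_n$.

The family $(w_\chi)$ is obtained by applying the idempotent of the diagonal in $R_n\otimes R_n$ to $w\otimes1$. The graph of the group law is cut out by linear conditions, since $\chi+\chi'+\chi''=0$ if and only if $W_\chi W_{\chi'}W_{\chi''}\subseteq(V_3\circ\Phi)\otimes\kbar$. Finally, $\widehat J[\widehat\phi]$ is the annihilator of~$\Psi$, and \eqref{E:chi} with $Q=O$ evaluates $\chi(T)$.
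\end{proof}

\subsection{Cocycles}\label{S:cocycles}

We represent cohomology classes as in \cite{CFOSS1,PBruin}. Let $\Gamma=\Spec R$ be a subgroup scheme of $\widehat J[n]$, with Cartier dual~$M$. For a field $K\supseteq k$, put $R_K=R\otimes K$. For a function $\lambda\colon\Gamma(\bar K)\to\bar K^\times$, put
\[
 \partial\lambda(\chi,\chi')=\frac{\lambda(\chi)\lambda(\chi')}{\lambda(\chi+\chi')}.
\]
The kernel of $\partial$ is~$M$. Its image is the group of symmetric $2$-cocycles, because $\bar K^\times$ is divisible. Let $Z(K)\subseteq(R_K\otimes_KR_K)^\times$ be the group of Galois-equivariant symmetric $2$-cocycles. Hilbert's theorem~90 gives
\[
 H^1(K,M)=Z(K)/\partial R_K^\times,
\]
with $\partial\lambda$ corresponding to $\sigma\mapsto{}^\sigma\lambda/\lambda$. Restricting cocycles from $\widehat J[n]$ to $\widehat J[\widehat\phi]$ induces the natural map $H^1(K,J[n])\to H^1(K,A[\phi])$, which carries the connecting homomorphism for $[n]$ to that for~$\phi$.

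For $\rho\in Z(K)$ define $f_\rho\in R_K^\times$ by $f_\rho(\chi)=\prod_{i=0}^{n-1}\rho(\chi,i\chi)$. If $\rho=\partial\lambda$, then
\begin{equation}\label{E:f}
 f_\rho=\lambda^n\qquad\text{and}\qquad\partial f_\rho=\rho^n.
\end{equation}
So $f_\rho(\chi)$ represents the image of $\rho$ in $H^1(K(\chi),\mu_n)$ under $\chi\colon M\to\mu_n$.

\begin{lemma}\label{L:test}
Let $K$ be $k$ or $k_v$. Given $\rho_1,\dots,\rho_m\in Z(K)$, we can compute the relations among their classes in $H^1(K,M)$. Given $\rho\in Z(K)$, we can compute all $\lambda\in R_K^\times$ with $\partial\lambda=\rho$. If $v\mid p$, it suffices to know the cocycles with relative error $\epsilon\le|pn^2|$, and $\lambda$ is obtained with relative error $\epsilon/|n|$. If $v$ is infinite, polynomially many digits suffice, and polynomially many are lost.
\end{lemma}

\begin{proof}
For $K=k$, apply Lemma~\ref{L:relations} with $a_i=f_{\rho_i}$ and $\delta(e,\lambda)=\rho^e/\partial\lambda$. By \eqref{E:f}, the kernel consists of all $(e,\lambda)$ with $\rho^e=\partial\lambda$. The solutions for a single $\rho$ form a coset of $M(K)$, so there are at most $n^{2g}$ of them.

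For $K=k_v$, do the same, computing the group $G$ by Section~\ref{S:notation}\eqref{I:localtools}, or by signs if $v$ is infinite. If $v\mid p$, an element within $\epsilon$ of $1$ has an $n$th root within $\epsilon/|n|<|n|$ of~$1$, and distinct $n$th roots of unity are at distance at least~$|n|$. So the approximations determine the classes modulo $n$th powers and the values of $\delta$ exactly. At an infinite place, distinct $n$th roots of unity are at distance at least $4/n$.
\end{proof}

\subsection{The formulas}

Take $\Gamma=\widehat J[n]$, and fix $s\in W$. For $w\in W$, define quadratic forms $b^w_\chi$ and cubic forms $c_{\chi,\chi'}$ on $J$ by
\[
 w_\chi s_{-\chi}=b^w_\chi\circ\Phi,\qquad s_\chi s_{\chi'}s_{-\chi-\chi'}=c_{\chi,\chi'}\circ\Phi.
\]
We can compute them as forms with coefficients in $R$ and $R\otimes R$. Put $b_\chi=b_\chi^s$ and $w_{ij}=x_i^{n^2-1}x_j\in W$.

\begin{proposition}\label{P:formulas}
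Let $y\in K^N$ be a coordinate vector of $P\in J(K)$, and suppose that $b_\chi(y)\ne0$ for all~$\chi$.
\begin{enumerate}[\upshape (a)]
\item The function $\rho(\chi,\chi')=c_{\chi,\chi'}(y)/b_{\chi+\chi'}(y)$ lies in $Z(K)$ and represents the image of $P$ in $H^1(K,J[n])$.
\item The points $Q\in J(K)$ with $nQ=P$ correspond bijectively to the $\lambda\in R_K^\times$ with $\partial\lambda=\rho$. Every nonzero row of the matrix
\begin{equation}\label{E:divide}
 \Bigl(\sum_\chi b_\chi^{w_{ij}}(y)/\lambda(-\chi)\Bigr)_{i,j}
\end{equation}
is a coordinate vector of the point corresponding to~$\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $Q\in J(\bar K)$ with $nQ=P$, put $\lambda_Q(\chi)=s_\chi(Q,y)$. Then $\lambda_Q(\chi)\lambda_Q(-\chi)=b_\chi(y)\ne0$, and the definitions give $\partial\lambda_Q=\rho$. The map $Q\mapsto\lambda_Q$ is Galois-equivariant, and $\lambda_{Q+T}(\chi)=\chi(T)\lambda_Q(\chi)$ by~\eqref{E:chi}. So it is an isomorphism of $J[n]$-torsors from $[n]^{-1}(P)$ to $\partial^{-1}(\rho)$. This proves (a) and the bijection in~(b). Let $x$ be a coordinate vector of $Q$ with $\Phi(x)=y$. For $\lambda=\lambda_Q$, the $(i,j)$ entry of \eqref{E:divide} is $\sum_\chi(w_{ij})_\chi(x)=x_i^{n^2-1}x_j$.
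\end{proof}

\begin{proposition}\label{P:bounds}
We can compute a finite list of elements of $W$ with the following property. For each place $v$ and each coordinate vector $y$ of a point of $J(\kbar_v)$ with $\|y\|=1$, some $s$ in the list satisfies $|b_\chi(y)|\gg1$ for all~$\chi$. For any such~$s$, the values of~$\rho$, the values of each solution of $\partial\lambda=\rho$ over~$\kbar_v$, and the largest entry of \eqref{E:divide} have absolute value $\asymp1$.
\end{proposition}

\begin{proof}
Let $e_0,\dots,e_{r-1}$ be our basis of~$W$, and let $\Phi(x)=y$. By \eqref{E:eigen}, for each $\chi$ the form $x_i^{2n^2}$ is a combination of the $(e_j)_\chi$ with coefficients in $W\otimes\kbar$. It is also such a combination of the entries of~$\Phi$. Linear algebra over the field factors of $R$ computes the coefficients, so
\[
 \max_j|(e_j)_\chi(x)|\asymp\|x\|^{n^2}\asymp\|y\|=1.
\]
Let the list consist of $s=\sum_jt^je_j$ for $t=1,\dots,rn^{2g}$. The inverse of the Vandermonde matrix of any $r$ of these values of $t$ has entries $\ll1$; their denominators divide $((rn^{2g})!)^2$. So for each~$\chi$, all but at most $r-1$ values of $t$ give $|s_\chi(x)|\gg1$. Some $t$ therefore does so for every~$\chi$, and then $|b_\chi(y)|\gg1$.

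Every $s$ in the list satisfies $|s_\chi(x)|\ll1$. So $|s_\chi(x)s_{-\chi}(x)|=|b_\chi(y)|\gg1$ forces $|s_\chi(x)|\asymp1$, for every $x$ with $\Phi(x)=y$. The remaining assertions follow from the proof of Proposition~\ref{P:formulas}.
\end{proof}

\begin{corollary}\label{C:bad}
We can compute a positive multiple $D$ of $n$ such that, for every finite $v\nmid D$, the algebra $R_n$ is unramified at $v$ and $\im\gamma_v$ is the unramified subgroup of $H^1(k_v,A[\phi])$.
\end{corollary}

\begin{proof}
Let $D$ be the product of $n$, the integers implicit in Proposition~\ref{P:bounds}, and the absolute value of the discriminant of an order in~$R_n$. Let $v\nmid D$ and $P\in J(k_v)$. Then $\lambda$ has unit values and $\lambda^n\in R_n\otimes k_v$, so inertia fixes~$\lambda$. Hence $J(k_v)/nJ(k_v)$ injects into the unramified subgroup of $H^1(k_v,J[n])$. Both have order $\#J(k_v)[n]$, so they are equal. For an unramified module, the unramified subgroup is the group of Frobenius coinvariants, so that of $J[n]$ surjects onto that of $A[\phi]$.
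\end{proof}

\section{Computing local images}\label{S:local}

Let $K=k_v$. If $v$ is finite, let $p$ be its residue characteristic and $\calO$ its valuation ring.

\subsection{Approximate points}

A point of $J(K)$ is \defi{known to precision~$\epsilon$} if we have a vector in $k^N$ within $\epsilon$ of one of its coordinate vectors of norm~$1$. We always round such a vector so that its size is polynomial in the input size and $\log(1/\epsilon)$.

\begin{lemma}\label{L:precision}
We can compute an integer $C\ge2$ with the following property. From $P,P'\in J(K)$ known to precision $\epsilon\le1/C$, and a divisor $d>1$ of~$n$, we can compute
\begin{enumerate}[\upshape (a)]
\item the points $P\pm P'$, to precision $C\epsilon$;
\item a cocycle for the image of $P$ in $H^1(K,J[d])$, with relative error $C\epsilon$; and
\item all $Q\in J(K)$ with $dQ=P$, to precision $C\epsilon$.
\end{enumerate}
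\end{lemma}

\begin{proof}
For (a), evaluate $\Xi$ and take the row and column through a largest entry. For (b) and~(c), use Proposition~\ref{P:formulas} with $d$ in place of~$n$, choosing $s$ in the list to maximize $\min_\chi|b_\chi|$ at the approximation. Apart from one use of Lemma~\ref{L:test}, these operations consist of evaluating forms with coefficients $\ll1$ and dividing. By Lemma~\ref{L:Xi} and Proposition~\ref{P:bounds}, the denominators, the values of the cocycle, and the norms of the resulting coordinate vectors are all $\asymp1$. So errors are multiplied by a factor with polynomial logarithm.
\end{proof}

\subsection{An open subgroup}

\begin{lemma}\label{L:open}
Let $v$ be finite. There is an open subgroup $U\subseteq J(K)$, free of rank $g[K:\Q_p]$ over~$\Z_p$, such that $\log(J(K):U)$ has a polynomial bound that we can compute. We can compute a basis of $U$ to any given number of digits.
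\end{lemma}

\begin{proof}
Choose affine coordinates $z=(t,w)$ over $k$, centered at~$O$, in which the tangent space of $J$ is $w=0$. Among the quadrics we find equations $w=q(z)$, with $q$ a tuple of quadratic forms. From $\Xi$ we obtain expressions
\[
 z(P\pm P')-\bigl(z(P)\pm z(P')\bigr)=G_\pm/G_0,
\]
where $G_0$ and the entries of $G_\pm$ are polynomials in $z(P),z(P')$, and $G_0$ has constant term~$1$. The linear part of $G_\pm$ vanishes on the tangent space. So after substituting $w=q(z)$ in it, $G_\pm$ has only terms of degree at least~$2$. Now replace $z$ by $z/p^a$, with $a\log p$ polynomial, so that all coefficients of $q$, $G_\pm$, and $G_0-1$ lie in $p^2\calO$.

For $i\ge0$ let $U_i=\{P\in J(K):\|z(P)\|\le|p|^i\}$. On $U_i$ we have
\begin{equation}\label{E:formal}
 z(P\pm P')\equiv z(P)\pm z(P')\pmod{p^{2i+2}},
\end{equation}
so $U_i$ is a subgroup. For $t\in\calO^g$, iterating the contraction $w\mapsto q(t,w)$ finds the unique integral solution of $w=q(t,w)$, and $\|w\|\le\|t\|$. This solution lies on~$J$, since it is the value of the power series parametrizing $J$ at~$O$. Thus $t$ maps $U_i$ bijectively to $p^i\calO^g$. By \eqref{E:formal}, it induces isomorphisms $U_i/U_{i+1}\simeq p^i\calO^g/p^{i+1}\calO^g$ that are compatible with multiplication by~$p$. Hence $U=U_0$ is free over $\Z_p$, and the points whose $t$-coordinates run through a $\Z_p$-basis of $\calO^g$ form a basis.

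The group $U$ contains all points within some distance $\epsilon_0<1$ of~$O$, with $\log(1/\epsilon_0)$ polynomial. By the estimate in Lemma~\ref{L:precision}(a), two points having coordinate vectors of norm $1$ within $\epsilon_0/C$ of each other differ by an element of~$U$. So $(J(K):U)$ is at most the number of balls of radius $\epsilon_0/C$ in $\calO^N$, which is at most $(pC/\epsilon_0)^{N[K:\Q_p]}$.
\end{proof}

\subsection{Saturation}

\begin{proof}[Proof of Theorem~\ref{T:local} for a model of~$J$]
By Lemma~\ref{L:precision}(b) and restriction of cocycles, it suffices to compute generators of $J(K)/nJ(K)$ to any given number of digits. If $K=\C$, or if $K=\R$ and $n$ is odd, this group is trivial. If $K=\R$ and $n$ is even, it is generated by $J(\R)[2]$, because $J(\R)$ is the product of a torus and a group killed by~$2$. Lemma~\ref{L:precision}(c) with $P=O$ finds these points.

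Now let $v$ be finite. It suffices to find, for each prime $\ell\mid n$, generators over $\Z_\ell$ of the pro-$\ell$ Sylow subgroup $G$ of $J(K)$. Let $H_0=J(K)[\ell]\times U$ if $\ell=p$, and $H_0=J(K)[\ell]$ otherwise. Then $(G:H_0)\le(J(K):U)$. All $\Z_\ell$-modules $H$ with $H_0\subseteq H\subseteq G$ have the same rank and the same $\ell$-torsion, so the number $m=\dim_{\F_\ell}H/\ell H$ does not depend on~$H$. Lemmas \ref{L:precision} and~\ref{L:open} give $m$ generators of~$H_0$. (To extract a basis of $J(K)[\ell]$, note that Proposition~\ref{P:formulas}(b) with $P=O$ gives its group law exactly, through the roots of unity $\lambda_T/\lambda_O$.)

Suppose that $P_1,\dots,P_m$ generate such an~$H$. They then form a basis of $H/\ell H$. Use Lemma~\ref{L:test} to find the relations among their images in $H^1(K,J[\ell])$, a group into which $G/\ell G$ injects. If the images are independent, then $H$ surjects onto $G/\ell G$, so $H=G$ and we stop. Otherwise we obtain
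\[
 P=\sum c_iP_i\in\ell J(K),\qquad0\le c_i<\ell,\qquad c_j=1\text{ for some }j.
\]
Compute $Q\in J(K)$ with $\ell Q=P$, and replace $P_j$ by~$Q$. We have $Q\in G$, and $Q\notin H$ because $P\notin\ell H$. Since $P_j=\ell Q-\sum_{i\ne j}c_iP_i$, the new points generate a module strictly containing~$H$.

There are therefore at most $\log_2(J(K):U)$ replacements. Each uses at most $m\ell$ additions and one division, so it multiplies the error by at most $C^{m\ell+1}$. The total number of digits lost is thus polynomial, and we supply that many extra digits at the start.
\end{proof}

\section{Computing Selmer groups}\label{S:global}

In this section $\Gamma=\Spec R$ is $\widehat J[\widehat\phi]$, so $M=A[\phi]$.

\subsection{Descent setups}\label{S:setups}

We keep only the part of \cite[Definitions 6.2 and~6.7]{BPS} that we need.

\begin{definition}
Let $\Delta=\Spec L$ be a nonempty finite \'etale $k$-scheme. A \defi{true setup} for $\phi$ is a morphism $\beta\colon\Delta\to\Gamma$ whose geometric values generate~$\Gamma$. A \defi{fake setup} is a morphism $\beta\colon\Delta\times\Delta\to\Gamma$ whose geometric values generate $\Gamma$ and satisfy $\beta(P,P')+\beta(P',P'')=\beta(P,P'')$.
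\end{definition}

A setup in the sense of \cite{BPS}, with divisors $\beta_P$ and associated isogeny~$\phi$, gives such a morphism by $P\mapsto[\beta_P]$ or by $(P,P')\mapsto[\beta_P-\beta_{P'}]$. A fake setup with algebra $L$ is also a true setup with algebra $L\otimes L$. Our algorithm uses only the existence of~$\beta$.

A fake setup defines a surjection $(\Z/n\Z)^\Delta_{\deg0}\to\Gamma$, with dual $\alpha\colon M\to\mu_n^\Delta/\mu_n$. The kernel of $H^1(k,\mu_n^\Delta/\mu_n)\to\Br k$ is $L^\times/L^{\times n}k^\times$. Call the setup \defi{unobstructed} if this kernel contains $\alpha(\Sel^\phi(J))$. Every true setup is also called unobstructed.

\begin{lemma}\label{L:unobstructed}
A fake setup is unobstructed in each of the following cases.
\begin{enumerate}[\upshape (a)]
\item It comes from a setup satisfying \cite[Hypothesis~10.1]{BPS}.
\item It is the setup of odd theta characteristics on a curve of genus at least~$2$, with $\phi=[2]$.
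\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Br k$ injects into $\prod_v\Br k_v$, it suffices to show that $\im\gamma_v$ maps to $0$ in $\Br k_v$. In case~(a) this follows from \cite[Proposition~6.10]{BPS}.

Case~(b) is essentially in~\cite{Creutz}; here is a short argument. The connecting map to $\Br k_v$ is the cup product with the class of the extension $0\to(\Z/2\Z)^\Delta_{\deg0}\to(\Z/2\Z)^\Delta\to\Z/2\Z\to0$. This class maps to the class $\tau\in H^1(k_v,J[2])$ of the torsor of theta characteristics. So $\xi\in H^1(k_v,J[2])$ maps to $\xi\cup\tau$, which equals $\xi\cup\xi$ by a theorem of Poonen and Rains~\cite[\S3]{PR}. Finally, $\im\gamma_v$ is isotropic for the cup product.
\end{proof}

A finite set $\calS$ of places is \defi{admissible} if it contains the infinite places, the places dividing~$n$, those ramified in~$L$, and those at which $\im\gamma_v$ is not the unramified subgroup. For the last condition it suffices to add the places of bad reduction \cite[Lemma~7.1]{BPS}. In the true case $\LnS=L(n,\calS)$. In the fake case, $\LnS\subseteq L^\times/L^{\times n}k^\times$ consists of the classes of elements whose ideal, away from~$\calS$, is an $n$th power times an ideal of~$k$. In both cases it is the group of classes unramified outside~$\calS$ \cite[Proposition~7.2]{BPS}.

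\subsection{From $\LnS$ to the Selmer group}

\begin{proof}[Proof of Theorem~\ref{T:main} for a model of~$J$]
Compute $R$ by Lemma~\ref{L:algebra}. Any field splitting $L$ splits~$R$, so $R$ is unramified outside~$\calS$. For each field factor $F$ of $R$ we build a subgroup $B_F\subseteq F(n,\calS)$. Say that a geometric point $\chi$ of $\Spec F$ is \defi{covered} if $B_F$ contains the $F$-component of $f_\rho$ for every $\rho$ representing a Selmer class.

\smallskip\noindent\emph{Step 1: Cover the values of~$\beta$.}
In the true case, let $L'=L$ and $B'=L(n,\calS)$. In the fake case, let $L'=L\otimes L$, and let $B'$ be the image of $\LnS$ under $a\mapsto a\otimes a^{-1}$. In both cases $B'\subseteq L'(n,\calS)$. Since Selmer classes are unramified outside $\calS$ and the setup is unobstructed, $B'$ contains the class of $f_\rho\circ\beta$ for every Selmer class~$\rho$.

For each field factor $F'$ of $L'$ and each $k$-embedding $F\to F'$, use Lemma~\ref{L:subfield} to find the inverse image of the $F'$-component of~$B'$. Let $B_F$ be generated by all these groups. It lies in $F(n,\calS)$ because $F'/F$ is unramified outside~$\calS$. The embeddings induced by $\beta$ are among those used, so all values of $\beta$ are covered.

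\smallskip\noindent\emph{Step 2: Cover all of~$\Gamma$.}
Let $F'$ be a field factor of $R\otimes R$. The two projections and the sum $\Gamma\times\Gamma\to\Gamma$ embed factors $F_1,F_2,F_3$ of $R$ in~$F'$. Enlarge $B_{F_3}$ by the inverse image of the subgroup of $F'^\times/F'^{\times n}$ generated by $B_{F_1}$ and~$B_{F_2}$. Do this for all $F'$ simultaneously, and then apply Lemma~\ref{L:small} to each~$B_F$.

By \eqref{E:f}, we have $f_\rho(\chi+\chi')\equiv f_\rho(\chi)f_\rho(\chi')$ modulo $n$th powers in $k(\chi,\chi')$. So after this round, every sum of two previously covered points is covered. Every point of $\Gamma$ is a nonempty sum of at most $\#\Gamma$ values of~$\beta$, so $\lceil\log_2\#\Gamma\rceil$ rounds cover~$\Gamma$. Lemma~\ref{L:small} gives one polynomial bound for the sizes after every round.

\smallskip\noindent\emph{Step 3: Lift to cohomology classes.}
Let $b_1,\dots,b_m\in R^\times$ generate $\prod B_F$. Apply Lemma~\ref{L:relations} in $R\otimes R$ with $a_i=\partial b_i$. If $\rho^n=\partial(b^e)$, then the quotients
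\[
 \frac{\rho(\chi,\chi')}{\rho(\chi',\chi)}\qquad\text{and}\qquad
 \frac{\rho(\chi,\chi')\,\rho(\chi+\chi',\chi'')}{\rho(\chi',\chi'')\,\rho(\chi,\chi'+\chi'')}
\]
define an element $\delta(e,\rho)\in\mu_n(R^{\otimes2}\times R^{\otimes3})$. So we obtain generators for the group of pairs $(e,\rho)$ with $\rho\in Z(k)$ and $\rho^n=\partial(b^e)$. Let $H$ be its image in $H^1(k,M)$.

If $\rho$ is a Selmer class, then $f_\rho=b^e\lambda^n$ for some $e$ and some $\lambda\in R^\times$, so $(e,\rho/\partial\lambda)$ is such a pair. Thus $\Sel^\phi(J)\subseteq H$. For any such pair $(e,\rho)$, the element $f_\rho/b^e$ is killed by~$\partial$, so it lies in $\mu_n(R)$. Hence $f_\rho$ has class in $R(n,\calS)$, and by \eqref{E:f} the class of $\rho$ is unramified outside~$\calS$.

\smallskip\noindent\emph{Step 4: Impose the local conditions.}
Step~3 and admissibility give
\[
 \Sel^\phi(J)=\{\xi\in H:\xi_v\in\im\gamma_v\text{ for all }v\in\calS\}.
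\]
For each $v\in\calS$, compute generators of $\im\gamma_v$ by Theorem~\ref{T:local}. Then use Lemma~\ref{L:test} to find the relations over $k_v$ between these and the generators of~$H$. Linear algebra modulo $n$ now gives generators of $\Sel^\phi(J)$. Lemma~\ref{L:test} over $k$ gives the relations among them, and hence a cyclic decomposition.
\end{proof}

\subsection{The quantum algorithm}

We use Shor's factoring algorithm~\cite{Shor} and a theorem of Biasse and Song~\cite{BS}: given a number field $F$ with its ring of integers and a finite set of primes, a quantum algorithm finds generators of the corresponding group of $S$-units, in time polynomial in $[F:\Q]$, $\log|\disc F|$, the number of primes, and the logarithms of their norms. Each generator is returned as a product of powers of elements of polynomial size. This theorem is unconditional; they assume the Generalized Riemann Hypothesis only in applications that need generators of a class group.

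\begin{proof}[Proof of Theorem~\ref{T:quantum} for a model of~$J$]
Take the true setup with $L=R$ and $\beta$ the identity. Factor the integer $D$ of Corollary~\ref{C:bad} and the discriminant of an order in~$k$. This gives an admissible $\calS$ and the primes ramified in~$k$, and hence $\calO_F$ for each field factor $F$ of~$R$. By Theorem~\ref{T:main}, it remains to find each $F(n,\calS)$.

The unramified cyclic extensions of $F$ of prime degree dividing $n$ have polynomial degree and logarithmic discriminant. There are at most $\#\Cl(\calO_F)$ of them, and $\log\#\Cl(\calO_F)$ is polynomial. So Corollary~\ref{C:sample}, with $B$ a large enough polynomial, gives a set $\calT$ such that, except with exponentially small probability, none of these extensions splits at every prime of~$\calT$. By class field theory, the ring of $(\calS\cup\calT)$-integers of $F$ then has class number prime to~$n$. Hence every element of $F(n,\calS)$ is represented by an $(\calS\cup\calT)$-unit.

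Find these units by~\cite{BS}. Reduce the exponents in each product modulo~$n$, and multiply out. Then $F(n,\calS)$ is the kernel of the valuations at $\calT$ modulo~$n$. The failure probabilities of the quantum steps can be made small, and by Markov's inequality the Las Vegas steps can be cut off after polynomial time, so that the total probability of error is at most $1/3$.
\end{proof}

\section{Jacobians of curves}\label{S:jac}

\subsection{Constructing a model}

Let $X$ be a smooth projective geometrically integral curve of genus $g\ge2$ over~$k$, with canonical bundle $\omega$ and Jacobian~$J$. We take $X$ to be given by its function field, together with bases of $H^0(\omega^m)$ for $m\le3$; these generate the canonical ring. For a smooth plane curve, such bases can be read off from the equation. A closed point of $J$, such as one in~$\Psi$, is given by a divisor over an extension of~$k$. No rational point or divisor of degree $1$ is assumed to exist. The following completes the proofs of Theorems \ref{T:main}--\ref{T:local}.

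\begin{proposition}\label{P:jac}
A model of $J$ with $N=4^g$, and the coordinates of the class of any given divisor of degree~$0$, can be found by a Las Vegas algorithm in expected time polynomial in $2^g$ and the size of the input.
\end{proposition}

\begin{proof}
Let $d=4g-4$. The map $\pi\colon X^{(d)}\to J$ from the symmetric power, sending $E$ to $\omega^2(-E)$, is geometrically a projective bundle. Over~$\kbar$, choose a theta characteristic~$\kappa$, and let $\Theta=\{P\in J:h^0(\kappa\otimes P)>0\}$, a symmetric theta divisor. If $h_1,\dots,h_d$ is a basis of $H^0(\kappa\otimes\omega^2)$, then the divisor of $\det(h_i(p_j))$ on $X^d$ is the pullback of $\Theta$ plus the sum of the diagonals. Multiplication by the fourth power of this determinant identifies $H^0(J,4\Theta)$ with the space $V$ of symmetric tensors in $H^0(\omega^{10})^{\otimes d}$ that vanish to order at least $4$ along $p_1=p_2$. Both $V$ and $\pi$ are defined over~$k$, so the embedding of $J$ given by $V$ is too.

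The symmetric tensors form a space of dimension $2^{O(g)}$. The vanishing condition is linear and involves only derivatives of order at most $3$ in the first two factors, so we can compute~$V$. The symmetric tensors are spanned by the powers $u^{\otimes d}$, where $u$ runs over the sums of $d$ basis vectors, with repetition allowed. The product of $u^{\otimes d}$ and $u'^{\otimes d}$ is $(uu')^{\otimes d}$. The value of $u^{\otimes d}$ at a reduced divisor $E$ is the norm of $u|_E$, once $\omega$ is trivialized on~$E$. So we can compute the quadrics containing $J$ and the coordinates of $\pi(E)$. A reduced $E\in|\omega^2|$ gives~$O$.

Since $d\ge2g$, a general member of each fiber of $\pi$ is reduced. Such a member is found by Riemann--Roch computations, which amount to a bounded number of linear algebra steps in the canonical ring~\cite{KM}. In particular, from divisors for $P$ and $P'$ we can compute the coordinates of $P\pm P'$.

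To find $\Xi$ we need random points of~$J$. Choose $\tau\in H^0(\omega^4)$ with random integer coordinates in $[1,2^{cg}]$, for a large constant~$c$. If $\divisor\tau$ is reduced, its subdivisors $E$ of degree $d$ are the geometric points of an \'etale algebra of degree $\binom{2d}d$. This algebra is generated by the coefficients of $\bigwedge^d(t-a)$, where $t$ is a variable and $a$ is multiplication by a generator of the coordinate ring of $\divisor\tau$. Take one of its field factors and the resulting point $\pi(E)$.

Let $G$ be a quartic form over $\kbar$ that is not identically zero on~$J$. The product of its values at all $\pi(E)$ comes from a symmetric tensor in $H^0(\omega^e)^{\otimes2d}$ with $e=2^{O(g)}$, so it is a form of degree $2^{O(g)}$ in~$\tau$. This form is nonzero, because the variety of pairs $(E,[\tau])$ is irreducible, is finite over $|\omega^4|$, and surjects onto~$J$. The nonreduced divisors lie on a hypersurface of degree $O(g)$. By the Schwartz--Zippel lemma, with probability at least $3/4$ we obtain a point at which $G\ne0$.

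Now consider $N\times N$ matrices $\Xi'$ with entries in $V_2\otimes V_2$. For a pair $P,P'$ of independent random points, require the value of $\Xi'$ to be proportional to the tensor product of the coordinate vectors of $P+P'$ and $P-P'$. This imposes $k$-linear conditions, which $\Xi$ satisfies. If $\Xi'$ is not a constant multiple of~$\Xi$, then, since the entries of $\Xi$ have no common zero, some form $\Xi'_{ij}\Xi_{i'j'}-\Xi'_{i'j'}\Xi_{ij}$ of bidegree $(4,4)$ is nonzero on $J\times J$. Applying the previous paragraph to each variable in turn shows that a random pair excludes $\Xi'$ with probability at least $1/2$. So we add conditions until the solution space is a line, which takes a polynomial expected number of pairs.
\end{proof}

\subsection{Genus-3 curves}

\begin{corollary}\label{C:quartic}
Let $X$ be any smooth plane quartic over~$\Q$, defined by a form with integer coefficients and discriminant $I_{27}$. Let $L$ be the algebra of its $28$ bitangents, and let $\calS$ consist of $\infty$ and the primes dividing $2I_{27}$. Given $X$, $\calS$, and generators of $L(2,\calS)$, a Las Vegas algorithm computes $\Sel^2(J)$ in expected time polynomial in the length of the input.
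\end{corollary}

\begin{proof}
The bitangents correspond to the odd theta characteristics, so the setup is unobstructed by Lemma~\ref{L:unobstructed}. Outside $\calS$ the curve has good reduction and its bitangents stay distinct, so $\calS$ is admissible. Since $\Q$ has class number~$1$, the group $L(2,\calS)$ surjects onto $\widetilde{L(2,\calS)}$. Apply Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
Suppose that the coefficients of the quartic are bounded by $H\ge3$. The factors of $L$ have bounded degree and are unramified outside~$\calS$, so their discriminants are $H^{O(1)}$. Under the Riemann hypothesis for Hecke $L$-functions, the algorithm of de Boer, Pellet-Mary, and Wesolowski~\cite{BPW} finds their class groups and $S$-units in expected time $\exp(O(\sqrt{\log H\log\log H}))$, and $I_{27}$ can be factored within the same bound. Under that hypothesis, Corollary~\ref{C:quartic} gives this bound for a classical computation of $\Sel^2(J)$ from the equation of $X$ alone.
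\end{remark}

\end{document}
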